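\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sK}{\mathsf K}
\newcommand{\sV}{\mathsf V}
\newcommand{\Ac}{\mathsf{Ac}}
\newcommand{\Del}{\mathsf{Del}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\co}{\mathsf{co}}
\newcommand{\ctr}{\mathsf{ctr}}
\newcommand{\bco}{\mathsf{bco}}
\newcommand{\bctr}{\mathsf{bctr}}
\newcommand{\inj}{\mathsf{inj}}
\newcommand{\proj}{\mathsf{proj}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\Modl}{\text{-}\mathsf{Mod}}
\newcommand{\Tors}{S\Modl_{J\text{-}\mathsf{tors}}}
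\newcommand{\Ctra}{S\Modl_{J\text{-}\mathsf{ctra}}}
\newcommand{\boL}{\mathbb L}
\newcommand{\boR}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Becker-coacyclic complexes need not be acyclic]
{Becker-coacyclic complexes \\ need not be acyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We construct an exact category with enough injective objects, exact
direct limits, and exact products in which some Becker-coacyclic complex
is not acyclic, and a similar example for Becker-contraacyclic complexes.
 This solves a problem of Positselski.
 The example sits inside an abelian category whose coderived categories
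in the sense of Becker and in the sense of Positselski are different,
which answers a question of Positselski and \v S\v tov\'\i\v cek.
 The categories are locally small but have no generator, and no
set-theoretic hypotheses are used.
 We also give two criteria for Becker-coacyclic complexes to be acyclic.
 For a pseudo-dualizing complex of torsion modules, we deduce that the
derived categories of the Bass and Auslander classes are quotients of
the Becker coderived and contraderived categories, and we show that
these classes are closed under direct sums and products, respectively.
 For the minimal corresponding classes, the quotient property fails
already over a regular Noetherian ring.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

\setcounter{subsection}{-1}
\subsection{{}}
 The coderived category of an exact category $\sE$ has two competing
definitions.
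 Positselski~\cite{Psemi,Pkoszul} divides the homotopy category by the
class $\Ac^\co(\sE)$ generated by the totalizations of short exact
sequences of complexes under cones and direct sums.
 Becker~\cite{Bec} divides it by the class $\Ac^\bco(\sE)$ of complexes
left orthogonal to all complexes of injective objects.
 The contraderived categories are defined dually.

 When $\sE$ has exact direct sums and enough injectives, both
definitions apply, and $\Ac^\co(\sE)\subset\Ac^\bco(\sE)$.
 Equality is known under finiteness assumptions on injective
dimension~\cite[Section~3.7]{Pkoszul}, \cite[Theorem~B.7.7]{Pcosh}.
 In the absence of a general comparison, results are often proved twice.
 The semi-infinite MGM duality
of~\cite[Theorems~16.1 and~16.4]{P} is a recent instance.

\subsection{{}}
 Two basic questions about these definitions have been asked.

\smallskip
\noindent\textbf{Question 1.}
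\emph{Is every Becker-coacyclic complex in an exact category with
enough injective objects acyclic?}
\smallskip

 The answer is positive if all morphisms have
cokernels~\cite[Lemma~B.7.3]{Pcosh}; see
also~\cite[Remark~B.7.4]{Pcosh}.
 For fp-injective modules over a coherent ring it follows from
a theorem of \v S\v tov\'\i\v cek~\cite{Sto}, and for the dual question
about flat modules from a theorem of Neeman~\cite{Neem}.
 The general case is stated as an open problem in~\cite{Pform}.
 It is the reason given in~\cite[Section~14]{P} for developing
pseudo-derived categories only on the basis of Positselski's definition.

\smallskip
\noindent\textbf{Question 2.}
\emph{Do the two definitions ever give different results when both
of them apply?}
\smallskip

 This is posed in the introduction to~\cite{PS5}; for the history,
see~\cite[Remark~9.2]{PS4}.

\subsection{{}}
 Our main results settle both questions.
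 We construct an abelian category $\sA$ with enough injective objects,
all small limits and colimits, exact direct limits, and exact products,
for which
\begin{equation} \label{intro-abelian}
 \Ac^\co(\sA)\subsetneq\Ac^\bco(\sA)=\Ac(\sA).
\end{equation}
 Here $\Ac$ denotes the class of acyclic complexes.
 The category $\sA$ has a coresolving subcategory $\sE$, closed under
direct summands, direct limits, and products, for which
\begin{equation} \label{intro-exact}
 \Ac^\co(\sE)\subset\Ac(\sE)\subsetneq\Ac^\bco(\sE).
\end{equation}
 So the Becker coderived category of $\sE$ is a \emph{proper quotient} of
the derived category, contrary to the usual picture of derived
categories of the second kind.
 The same holds for contraderived categories.
 See Theorems~\ref{abelian-thm} and~\ref{exact-thm}.

\subsection{{}}
 The idea is easiest to explain on the contraderived side.
 Let $R=k[\eps]/(\eps^2)$.
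 The acyclic complex
$$
 T^\bullet=(\dotsb\rarrow R\overset\eps\rarrow R\overset\eps\rarrow
 R\rarrow\dotsb)
$$
is not contraacyclic in either sense, because it is a noncontractible
complex of projectives.
 We replace $R$-modules by direct systems of vector spaces indexed by
all ordinals, on which $\eps$ acts only by raising the index, and which
are eventually constant.

 Since the ordinals are well-ordered, complexes of projective objects
can no longer imitate $T^\bullet$: all of them are homotopy projective.
 Hence the constant system $T^\bullet$ becomes Becker-contraacyclic.
 Since every \emph{set} of ordinals is bounded, taking the eventual
value commutes with all products.
 Hence $T^\bullet$ does not become Positselski-contraacyclic.

 A proper class of indices was used in a similar spirit by Freyd and by
Casacuberta and Neeman~\cite{CN}, in order to produce a derived category
with large classes of morphisms.
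 Replacing a singular algebra by a directed one goes back to Auslander;
cf.~\cite{KL}.

\subsection{{}}
 Our categories are locally small, and the proofs are carried out
in ZFC.
 However, the categories have no generator.
 We do \emph{not} decide Question~2 for modules over a ring or for
Grothendieck categories.

 For Question~1, some such feature of the example is unavoidable.
 Theorem~\ref{grothendieck-thm} shows that~\eqref{intro-exact} cannot
occur for a coresolving subcategory of a Grothendieck category that
is closed under direct summands and direct limits.
 A second, self-dual criterion (Proposition~\ref{test-prop}) applies
in every abelian category with enough injective or projective objects.

\subsection{{}}
 In the last two sections we return to the setting of~\cite{P}.
 Let $L^\bullet$ be a pseudo-dualizing complex of $J$-torsion
$S$-modules, with the Bass class $\sE_l$ and the Auslander class~$\sF_l$.
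 We prove that Question~1 has a positive answer for $\sE_l$, and its
dual for~$\sF_l$.
 Consequently, there are Verdier quotient functors
$$
 \sD^\bco(\Tors)\twoheadrightarrow\sD(\sE_l)
 \quad\text{and}\quad
 \sD^\bctr(\Ctra)\twoheadrightarrow\sD(\sF_l).
$$
 We also show that $\sE_l$ is closed under direct limits and $\sF_l$
under products, answering the questions in~\cite[Remark~4.3]{P}.
 For Noetherian rings, related stability properties of the derived
Auslander and Bass classes were studied in~\cite{SW}.

 The minimal corresponding classes of~\cite[Section~6]{P} behave
differently.
 Theorem~\ref{minimal-thm} gives a minimal class over a regular
Noetherian ring containing a nonacyclic Becker-coacyclic complex.
 This is a second counterexample to Question~1.
 It consists of modules, but it is not closed under infinite
direct sums.

\Section{Preliminaries on Exotic Derived Categories}

 We use the terminology of~\cite{Bueh} for exact categories, and the
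notation of~\cite[Section~2]{P}.
 In particular, $\sK(\sE)$ is the homotopy category of unbounded
complexes.
 The complex $\Hom(X^\bullet,Y^\bullet)$ is formed using products,
and $Z^n(X^\bullet)$ is the object of cocycles.
 We recall the contraderived notions; the coderived ones are obtained
by passing to the opposite category.

 Let $\sF$ be an exact category with exact products.
 The class $\Ac^\ctr(\sF)$ of \emph{Positselski-contraacyclic} complexes
is the smallest triangulated subcategory of $\sK(\sF)$ that is closed
under products and contains the totalizations of short exact sequences
of complexes.
 Such complexes are acyclic, and they are preserved by every exact
functor that preserves products.

 A complex $X^\bullet$ in an exact category $\sF$ is
\emph{Becker-contraacyclic} if $\Hom(Q^\bullet,X^\bullet)$ is acyclic
for every complex of projective objects~$Q^\bullet$.
 These complexes form the class $\Ac^\bctr(\sF)$.
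 The quotients of $\sK(\sF)$ by the two classes are denoted by
$\sD^\ctr(\sF)$ and $\sD^\bctr(\sF)$.

 The functor $\Hom(Q^\bullet,{-})$ is exact and preserves products.
 So if two terms of a short exact sequence of complexes are
Becker-contraacyclic, then so is the third; and
$\Ac^\ctr(\sF)\subset\Ac^\bctr(\sF)$ when products are exact.
 A Becker-contraacyclic complex of projectives is contractible.
 In an abelian category with enough projectives, Becker-contraacyclic
complexes are acyclic, as one sees by taking $Q^\bullet$ to be a one-term
complex.
 Conversely, a bounded above acyclic complex is Becker-contraacyclic,
since a homotopy can be constructed by decreasing induction.

 A full subcategory $\sF$ of an abelian category $\sB$ is
\emph{resolving} if it is closed under extensions and kernels of
epimorphisms, and every object of $\sB$ is a quotient of an object
of~$\sF$.
 \emph{Coresolving} subcategories are defined dually.

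\begin{lem} \label{resolving-lem}
 Let\/ $\sB$ be an abelian category with enough projectives, and let\/
$\sF\subset\sB$ be a resolving subcategory closed under direct summands.
 Then\/ $\sF$ has enough projectives, and\/ $\sF^\proj=\sB^\proj$.
 A complex in\/ $\sF$ is \par
\textup{(a)} Becker-contraacyclic in\/ $\sF$ if and only if it is so
in\/~$\sB$; \par
\textup{(b)} acyclic in\/ $\sF$ if and only if it is acyclic in\/ $\sB$
and its cocycles belong to\/~$\sF$.
\end{lem}

\begin{proof}
 A projective object of $\sB$ is a quotient, and hence a summand, of an
object of~$\sF$.
 An epimorphism from a projective object of $\sB$ onto an object of
$\sF$ has its kernel in~$\sF$.
 This gives the assertions about projectives and part~(a).
 Part~(b) restates the definition of acyclicity.
 Since $\sF$ is idempotent-complete, the complexes in~(b) form a thick
subcategory of $\sK(\sF)$, closed under
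isomorphisms~\cite[Section~10]{Bueh}.
 So they are exactly the complexes vanishing in $\sD(\sF)$.
\end{proof}

 The next lemma is a form of the Eklof lemma (cf.~\cite{ET}).

\begin{lem} \label{eklof-lem}
 Let $(C_\alpha)_{\alpha\le\lambda}$ be an inverse system of complexes
of abelian groups indexed by ordinals.
 Assume that $C_0=0$, that $C_\alpha=\varprojlim_{\beta<\alpha}C_\beta$
for limit ordinals~$\alpha$, and that the maps
$C_{\alpha+1}\rarrow C_\alpha$ are surjective with acyclic kernels.
 Then $C_\lambda$ is acyclic.
\end{lem}

\begin{proof}
 Let $z\in C_\lambda$ be a cocycle with images $z_\alpha\in C_\alpha$.
 We construct compatible elements $y_\alpha$ with $dy_\alpha=z_\alpha$.
 Given $y_\alpha$, lift it to $y'\in C_{\alpha+1}$.
 Then $z_{\alpha+1}-dy'=dy''$ for some $y''$ in the kern, and we put
$y_{\alpha+1}=y'+y''$.
 At a limit ordinal, take the element defined by the previous choices.
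\end{proof}

\Section{Modules with Delayed Action} \label{delayed-secn}

 Let $k$ be a field and $R$ an associative unital $k$-algebra.
 To treat both dual cases at once, let $\sV$ be either the category
$\Vect$ of $k$-vector spaces or its opposite.
 We only use that $\sV$ is a $k$-linear abelian category with all small
limits and colimits in which every short exact sequence splits.
 In particular, products and direct sums in $\sV$ are exact.

 Denote by $\sV_R$ the category of objects $M\in\sV$ endowed with an
algebra homomorphism $R\rarrow\End_\sV(M)$.
 For $V\in\sV$, let $R\ot V\in\sV_R$ be the free object on~$V$.
 So $R\ot V$ is the coproduct of $\dim_kR$ copies of $V$, and
a morphism $R\ot V\rarrow W$ in $\sV$ is the same as a linear map
$R\rarrow\Hom_\sV(V,W)$.

 A \emph{delayed $R$-module} $Y$ in $\sV$ consists of objects
$Y_\alpha\in\sV$, one for each ordinal~$\alpha$, and morphisms
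$$
 r_{\beta\alpha}\colon Y_\alpha\rarrow Y_\beta,
 \qquad r\in R,\quad\alpha<\beta,
$$
depending linearly on~$r$, such that the following conditions hold:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $r_{\gamma\beta}\circ s_{\beta\alpha}=(rs)_{\gamma\alpha}$ for all
$r$, $s\in R$ and $\alpha<\beta<\gamma$;
\item there exist an ordinal~$\lambda$ and an object $U(Y)\in\sV_R$ such
that $Y_\alpha=U(Y)$ for all $\alpha\ge\lambda$, and $r_{\beta\alpha}$
is the action of~$r$ on $U(Y)$ whenever $\lambda\le\alpha<\beta$.
\end{enumerate}
 We then say that $Y$ is \emph{stable from~$\lambda$ on}.
 Notice that no action of $R$ on $Y_\alpha$ is given for
$\alpha<\lambda$.
 A morphism $f\colon Y\rarrow Y'$ is a family of morphisms
$f_\alpha\colon Y_\alpha\rarrow Y'_\alpha$ commuting with all
the~$r_{\beta\alpha}$.
 We denote the resulting category by $\Del_R(\sV)$.

 A delayed module that is stable from $\lambda$ on is determined by
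its part with indices $\le\lambda+1$.
 If both $Y$ and $Y'$ are stable from $\lambda$ on, then the components
$f_\alpha$ with $\alpha\ge\lambda$ are all equal to one morphism $U(f)$
in~$\sV_R$.
 Thus objects and morphisms are described by sets, and the category
$\Del_R(\sV)$ is locally small.

 For $M\in\sV_R$, let $c(M)$ be the delayed module that is stable from
$0$ on with the value~$M$.

\begin{lem} \label{limits-lem}
\textup{(a)} The category\/ $\Del_R(\sV)$ is abelian.
 It has all small limits and colimits, and they are computed at each
index separately. \par
\textup{(b)} The functors $U\colon\Del_R(\sV)\rarrow\sV_R$ and
$c\colon\sV_R\rarrow\Del_R(\sV)$ preserve all small limits and colimits.
 The functor $c$ is right adjoint to $U$, and $Uc$ is the identity.
\end{lem}

\begin{proof}
 The objects of a small diagram form a set, so they are all stable from
a single ordinal~$\lambda$ on.
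 Hence the indexwise limit and colimit are stable from $\lambda$ on,
and their stable values are the limit and the colimit in~$\sV_R$.
 This proves everything except the adjunction.

 Let $g\colon U(Y)\rarrow M$ be a morphism in~$\sV_R$.
 Put $f_\alpha=g\circ1_{\beta\alpha}$ for any sufficiently
large~$\beta$.
 By (i) and~(ii), this does not depend on~$\beta$, and defines
a morphism $f\colon Y\rarrow c(M)$ with $U(f)=g$.
 Any morphism $f\colon Y\rarrow c(M)$ satisfies
$f_\alpha=f_\beta\circ1_{\beta\alpha}$, so it is determined by~$U(f)$.
\end{proof}

 For an ordinal~$\alpha$ and an object $V\in\sV$, define a delayed
module $P_\alpha(V)$ by
$$
 P_\alpha(V)_\beta=
 \begin{cases}
  0 & \text{if $\beta<\alpha$},\\
  V & \text{if $\beta=\alpha$},\\
  R\ot V & \text{if $\beta>\alpha$}.
 \end{cases}
$$
 The map $r_{\beta\alpha}\colon V\rarrow R\ot V$ is the coprojection
corresponding to~$r$, and $P_\alpha(V)$ is stable from $\alpha+1$ on.

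\begin{lem} \label{projectives-lem}
 There is a natural isomorphism\/
$\Hom(P_\alpha(V),Y)\simeq\Hom_\sV(V,Y_\alpha)$.
 The category\/ $\Del_R(\sV)$ has enough projectives.
 They are the direct summands of the objects\/
$\bigoplus_{\beta<\lambda}P_\beta(V_\beta)$, where $\lambda$ is an
ordinal and $V_\beta\in\sV$.
\end{lem}

\begin{proof}
 A morphism $f_\alpha\colon V\rarrow Y_\alpha$ has a unique extension
to $P_\alpha(V)$: the component $f_\beta\colon R\ot V\rarrow Y_\beta$
must correspond to the linear map
$r\longmapsto r_{\beta\alpha}\circ f_\alpha$, and these components form
a morphism by~(i).
 Since short exact sequences in $\sV$ split, it follows that
$P_\alpha(V)$ is projective.
 If $Y$ is stable from $\lambda$ on, then
$\bigoplus_{\beta\le\lambda}P_\beta(Y_\beta)\rarrow Y$ is an epimorphism.
\end{proof}

 In particular, the functors $P_\alpha$ are fully faithful.
 The next proposition is the point where the well-ordering is used.

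\begin{prop} \label{homotopy-projective-prop}
 A complex in\/ $\sB=\Del_R(\sV)$ is Becker-contraacyclic if and only if
it is acyclic.
 Consequently,
$$
 \sK(\sB^\proj)\simeq\sD^\bctr(\sB)=\sD(\sB).
$$
\end{prop}

\begin{proof}
 The ``only if'' holds because $\sB$ is abelian with enough projectives.

 To prove the ``if'', denote by $F_\alpha Y\subset Y$ the image of the
natural morphism $\bigoplus_{\beta<\alpha}P_\beta(Y_\beta)\rarrow Y$.
 This is an additive functor of~$Y$.
 If $Y=\bigoplus_{\beta<\lambda}P_\beta(V_\beta)$ and
$\alpha\le\lambda$, then
$F_\alpha Y=\bigoplus_{\beta<\alpha}P_\beta(V_\beta)$, because the
summands with $\beta\ge\alpha$ vanish at all indices below~$\alpha$.
 So such an object $Y$ has the following properties:
\begin{itemize}
\item $F_0Y=0$ and $F_\lambda Y=Y$;
\item $F_\alpha Y=\varinjlim_{\beta<\alpha}F_\beta Y$ for limit
ordinals $\alpha\le\lambda$;
\item $F_{\alpha+1}Y/F_\alpha Y$ lies in the essential image
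of~$P_\alpha$.
\end{itemize}
 These properties pass to direct summands.
 For the last one, this holds because $P_\alpha$ is fully faithful and
$\sV$ is idempotent-complete.

 Let $Q^\bullet$ be a complex of projectives.
 By Lemma~\ref{projectives-lem}, all its terms have the three properties
for a single ordinal~$\lambda$.
 So the subcomplexes $F_\alpha Q^\bullet$ form a continuous filtration
of $Q^\bullet$, with
$$
 F_{\alpha+1}Q^\bullet/F_\alpha Q^\bullet\simeq
 P_\alpha(V^\bullet_\alpha)
$$
for some complexes $V_\alpha^\bullet$ in~$\sV$.
 The inclusions $F_\alpha Q^\bullet\rarrow F_{\alpha+1}Q^\bullet$ are
termwise split, since the quotients have projective terms.

 Let $X^\bullet$ be an acyclic complex in~$\sB$.
 Then each complex $X^\bullet_\alpha$ is acyclic in $\sV$, and hence
contractible.
 Therefore the complex
$$
 \Hom(P_\alpha(V_\alpha^\bullet),X^\bullet)\simeq
 \Hom_\sV(V_\alpha^\bullet,X_\alpha^\bullet)
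$$
is acyclic.
 Applying Lemma~\ref{eklof-lem} to
$C_\alpha=\Hom(F_\alpha Q^\bullet,X^\bullet)$, we conclude that
$\Hom(Q^\bullet,X^\bullet)$ is acyclic.

 It follows that $\sD^\bctr(\sB)=\sD(\sB)$ and that the functor
$\sK(\sB^\proj)\rarrow\sD(\sB)$ is fully faithful.
 It is essentially surjective because, in an abelian category with exact
direct sums and enough projectives, every complex is quasi-isomorphic to
a complex of projectives~\cite{Spal,BN}.
\end{proof}

\begin{prop} \label{constant-prop}
 Let $M^\bullet$ be a complex in\/~$\sV_R$.
 Then the complex $c(M^\bullet)$ in\/ $\Del_R(\sV)$ is \par
\textup{(a)} Becker-contraacyclic if and only if $M^\bullet$ is acyclic;
\par
\textup{(b)} Positselski-contraacyclic if and only if $M^\bullet$ is
Positselski-contraacyclic.
\end{prop}

\begin{proof}
 Part~(a) follows from Proposition~\ref{homotopy-projective-prop}.
 By Lemma~\ref{limits-lem}(b), both $c$ and $U$ are exact and preserve
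products, so both of them preserve Positselski-contraacyclicity.
 As $Uc(M^\bullet)=M^\bullet$, part~(b) follows.
\end{proof}

\Section{The Counterexamples}

\begin{thm} \label{abelian-thm}
 There exist locally small abelian categories\/ $\sA$ and\/ $\sB$, both
having all small limits and colimits, exact direct limits, and exact
products, such that \par
\textup{(a)} the category\/ $\sA$ has enough injectives,
$\sK(\sA^\inj)\simeq\sD^\bco(\sA)=\sD(\sA)$, and
$$
 \Ac^\co(\sA)\subsetneq\Ac^\bco(\sA);
$$ \par
\textup{(b)} the category\/ $\sB$ has enough projectives,
$\sK(\sB^\proj)\simeq\sD^\bctr(\sB)=\sD(\sB)$, and
$$
 \Ac^\ctr(\sB)\subsetneq\Ac^\bctr(\sB).
$$
\end{thm}

\begin{proof}
 Let $R=k[\eps]/(\eps^2)$, and put
$$
 \sB=\Del_R(\Vect)\quad\text{and}\quad\sA=\Del_R(\Vect^\op)^\op.
$$
 The objects of $\sB$ are direct systems of vector spaces with
additional maps, and the objects of $\sA$ are inverse systems of vector
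spaces with additional maps.
 In both categories, limits and colimits are computed in $\Vect$ at
each index.
 So direct limits and products are exact.
 By Lemma~\ref{projectives-lem} and
Proposition~\ref{homotopy-projective-prop}, it remains to find a
Becker-contraacyclic complex in $\Del_R(\sV)$ that is not
Positselski-contraacyclic, for both choices of~$\sV$.

 Pick a nonzero object $V\in\sV$, and consider the acyclic complex
$$
 T^\bullet=(\dotsb\rarrow R\ot V\overset\eps\rarrow R\ot V
 \overset\eps\rarrow R\ot V\rarrow\dotsb)
$$
of projective objects in~$\sV_R$.
 It is not contractible.
 Indeed, $\eps$~commutes with all morphisms in $\sV_R$, so an equation
$\mathrm{id}=\eps h'+h''\eps$ would make the identity of $R\ot V$
nilpotent.
 Hence $T^\bullet$ is not Becker-contraacyclic in $\sV_R$, and a
fortiori it is not Positselski-contraacyclic.
 By Proposition~\ref{constant-prop}, the complex $c(T^\bullet)$ has
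the required properties.
\end{proof}

\begin{thm} \label{exact-thm}
 Let\/ $\sA$ and\/ $\sB$ be the categories constructed above. \par
\textup{(a)} There is a coresolving subcategory\/ $\sE\subset\sA$,
closed under direct summands, direct limits, and products, such that
$$
 \Ac^\co(\sE)\subset\Ac(\sE)\subsetneq\Ac^\bco(\sE).
$$ \par
\textup{(b)} There is a resolving subcategory\/ $\sF\subset\sB$, closed
under direct summands, direct limits, and products, such that
$$
 \Ac^\ctr(\sF)\subset\Ac(\sF)\subsetneq\Ac^\bctr(\sF).
$$ \par
 Thus\/ $\sE$ is an idempotent-complete exact category with enough
injectives, exact direct limits, and exact products, in which some
Becker-coacyclic complex is not acyclic; and similarly for\/~$\sF$.
\end{thm}

\begin{proof}
 For either choice of $\sV$, let $\sF(\sV)\subset\Del_R(\sV)$ consist of
all the objects $Y$ such that $\ker\eps=\im\eps$ in~$U(Y)$.
 Put $\sF=\sF(\Vect)$ and $\sE=\sF(\Vect^\op)^\op$.
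 In both cases, the condition says that the stable value is a free
module over $k[\eps]/(\eps^2)$.

 The condition is the acyclicity of the complex
$\dotsb\to U(Y)\overset\eps\to U(Y)\to\dotsb$.
 By Lemma~\ref{limits-lem}(b), it is preserved by direct summands,
extensions, and kernels and cokernels in short exact sequences.
 It is also preserved by direct limits and products in $\sA$ and $\sB$,
as these are exact.
 It holds for $P_\alpha(V)$, since $U(P_\alpha(V))=R\ot V$, and hence
for all the projective objects of $\Del_R(\sV)$.
 So $\sF(\sV)$ is a resolving subcategory.

 By Lemma~\ref{resolving-lem}(a) and
Proposition~\ref{homotopy-projective-prop}, a complex in $\sF(\sV)$ is
Becker-contraacyclic if and only if it is acyclic in $\Del_R(\sV)$.
 In particular, $\Ac(\sF(\sV))\subset\Ac^\bctr(\sF(\sV))$.
 The complex $c(T^\bullet)$ has terms in $\sF(\sV)$ and is acyclic in
$\Del_R(\sV)$.
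 Its objects of cocycles are isomorphic to $c(V)$, with $\eps$ acting on
$V\ne0$ by zero.
 They do not belong to $\sF(\sV)$.
 By Lemma~\ref{resolving-lem}(b), the complex $c(T^\bullet)$ is not
acyclic in $\sF(\sV)$.
\end{proof}

\begin{rem}
 The difference between the two contraderived categories can be large.
 Let $R$ be any $k$-algebra and $\sB=\Del_R(\Vect)$.
 The adjoint functors $U$ and $c$ preserve Positselski-contraacyclicity,
so they induce adjoint functors between the Positselski contraderived
categories.
 As $Uc$ is the identity, the functor
$c\colon\sD^\ctr(R\Modl)\rarrow\sD^\ctr(\sB)$ is fully faithful.
 By Proposition~\ref{constant-prop}(a), it embeds the whole kernel of
the functor $\sD^\ctr(R\Modl)\rarrow\sD(R\Modl)$ into the kernel of
$\sD^\ctr(\sB)\rarrow\sD^\bctr(\sB)$.
\end{rem}

\begin{rem}
 An exact functor with a left adjoint preserves
Becker-contraacyclicity \cite[Lemma~B.7.5]{Pcosh}.
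 The existence of an adjoint cannot be replaced by the preservation of
limits: for $R=k[\eps]/(\eps^2)$, the functor $U$ preserves all small
limits and colimits, but it takes $c(T^\bullet)$ to~$T^\bullet$.
\end{rem}

\Section{Two Criteria for Acyclicity}

 Our first criterion shows that the phenomenon of
Theorem~\ref{exact-thm}(a) disappears in the presence of a generator.
 Recall that a \emph{transfinite extension} of objects from a class
$\sE$ is the union of a continuous well-ordered chain that starts from
zero and has successive quotients in~$\sE$.
 A class closed under extensions and direct limits is closed under
transfinite extensions.
 The proof below adapts the familiar small object argument, keeping
all the intermediate complexes inside~$\sE$.

\begin{thm} \label{grothendieck-thm}
 Let\/ $\sA$ be a Grothendieck category and\/ $\sE\subset\sA$ be
a coresolving subcategory closed under direct summands and transfinite
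extensions.
 Then every Becker-coacyclic complex in\/ $\sE$ is acyclic in\/~$\sE$.
\end{thm}

\begin{proof}
 Given a complex $Y^\bullet$ in $\sE$, choose monomorphisms
$Y^n\rarrow I^n$ into injective objects.
 They induce a monomorphism of $Y^\bullet$ into the contractible complex
$G^\bullet$ with the terms $G^n=I^n\oplus I^{n+1}$.
 The quotient $C^\bullet=G^\bullet/Y^\bullet$ is a complex in~$\sE$.
 Put
$$
 \Phi(Y^\bullet)=\operatorname{cone}(G^\bullet\to C^\bullet)[-1].
$$
 Then $Y^\bullet$ is a subcomplex of $\Phi(Y^\bullet)$, and each map
$Y^n\rarrow\Phi(Y^\bullet)^n$ factors through the injective
object~$G^n$.
 The quotient complex is a shift of the cone of the identity
of~$C^\bullet$.
 So it is contractible, with terms and cocycles in~$\sE$.

 Let $X^\bullet$ be a Becker-coacyclic complex in~$\sE$.
 By the dual of Lemma~\ref{resolving-lem}(a), it is Becker-coacyclic
in~$\sA$.
 Choose a regular cardinal~$\kappa$ such that all the subobjects of
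a generator of $\sA$ are $\kappa$-presentable.
 Put $X_0^\bullet=X^\bullet$ and
$X^\bullet_{\alpha+1}=\Phi(X^\bullet_\alpha)$, and take unions at
limit ordinals.
 All these complexes have terms in~$\sE$.
 Let $H^\bullet=X^\bullet_\kappa$ and $N^\bullet=H^\bullet/X^\bullet$.

 Any morphism from a subobject of the generator to $H^n$ factors through
some $X^n_\alpha$ with $\alpha<\kappa$, and hence through an injective
object.
 By Baer's criterion, $H^n$ is injective.
 The complex $N^\bullet$ is a transfinite extension of contractible
complexes with cocycles in~$\sE$.
 So it is acyclic with $Z^n(N^\bullet)\in\sE$, and it is
Becker-coacyclic by Lemma~\ref{eklof-lem}.
 Therefore $H^\bullet$ is a Becker-coacyclic complex of injectives.
 Thus it is contractible, and the objects $Z^n(H^\bullet)$ are injective.

 Let $W^n\subset H^n$ be the preimage of $Z^n(N^\bullet)$.
 Since $H^\bullet$ is acyclic, there are short exact sequences
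\begin{gather*}
 0\rarrow X^n\rarrow W^n\rarrow Z^n(N^\bullet)\rarrow0,\\
 0\rarrow Z^n(H^\bullet)\rarrow W^n\rarrow Z^{n+1}(X^\bullet)\rarrow0.
\end{gather*}
 The first one shows that $W^n\in\sE$, and then the second one shows
that $Z^{n+1}(X^\bullet)\in\sE$.
\end{proof}

 This argument cannot be dualized to contramodules, where inverse limits
are not exact.
 The second criterion has no such defect.

\begin{prop} \label{test-prop}
\textup{(a)} Let\/ $\sA$ be an abelian category with enough injectives
and $I^\bullet$ be a complex of injectives in\/~$\sA$.
 Let\/ $\sE'$ be the class of all $E\in\sA$ such that
$H^i\Hom(E,I^\bullet)=0$ for $i<0$.
 If a Becker-coacyclic complex in\/ $\sA$ has terms in\/ $\sE'$, then
its cocycles belong to\/~$\sE'$. \par
\textup{(b)} Let\/ $\sB$ be an abelian category with enough projectives
and $Q^\bullet$ be a complex of projectives in\/~$\sB$.
 Let\/ $\sF'$ be the class of all $F\in\sB$ such that
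$H^i\Hom(Q^\bullet,F)=0$ for $i<0$.
 If a Becker-contraacyclic complex in\/ $\sB$ has terms in\/ $\sF'$,
then its cocycles belong to\/~$\sF'$.
\end{prop}

\begin{proof}
 We prove part~(b); part~(a) is dual.
 Let $X^\bullet$ be the complex in question.
 Up to a shift, it suffices to consider $Z=Z^0(X^\bullet)$.
 The complex $X^\bullet$ is acyclic.
 Its canonical truncation $\tau_{\le-1}X^\bullet$ is acyclic and bounded
above, hence Becker-contraacyclic.
 Therefore the quotient complex
$$
 0\rarrow Z\rarrow X^0\rarrow X^1\rarrow\dotsb
$$
is Becker-contraacyclic, too.
 In other words, $\Hom(Q^\bullet,Z)$ is quasi-isomorphic to
$\Hom(Q^\bullet,X^{\ge0})$, where $X^{\ge0}$ is the silly truncation.

 The latter complex is the inverse limit of the tower of surjections
formed by the complexes $\Hom(Q^\bullet,\>X^0\to\dotsb\to X^n)$,
\,$n\ge0$.
 Each of them is a finite extension of the complexes
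$\Hom(Q^\bullet,X^j)[-j]$ with $j\ge0$, so it has no cohomology in
negative degrees.
 By the Milnor exact sequence, the same holds for the limit.
\end{proof}

\Section{Auslander and Bass Classes}

 Let $S$ be a commutative ring and $J\subset S$ be a weakly proregular
finitely generated ideal.
 Let $L^\bullet$ be a pseudo-dualizing complex of $J$-torsion
$S$-modules in the sense of~\cite[Section~4]{P}, concentrated in the
degrees from $-d_1$ to~$d_2$.
 Fix an integer $l\ge d_1$.

 The \emph{Bass class} $\sE_l\subset\Tors$ consists of the $J$-torsion
modules $E$ such that
\begin{enumerate}
\item[(E1)] $\Ext^n_S(L^\bullet,E)=0$ for $n>l$;
\item[(E2)] the morphism
$L^\bullet\ot_S^\boL\boR\Hom_S(L^\bullet,E)\rarrow E$ is an isomorphism.
\end{enumerate}
 The \emph{Auslander class} $\sF_l\subset\Ctra$ consists of the
$J$-contramodules $F$ such that
\begin{enumerate}
\item[(F1)] $\Tor_n^S(L^\bullet,F)=0$ for $n>l$;
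\item[(F2)] the morphism
$F\rarrow\boR\Hom_S(L^\bullet,\>L^\bullet\ot_S^\boL F)$ is an isomorphism.
\end{enumerate}

 We use the following facts from~\cite{P}.
 The class $\sE_l$ is coresolving, the class $\sF_l$ is resolving, and
both are closed under direct summands~\cite[Lemmas~4.1 and~4.2]{P}.
 For any complex $W^\bullet$, the cohomology modules of
$L^\bullet\ot_S^\boL W^\bullet$ are $J$-torsion, and those of
$\boR\Hom_S(L^\bullet,W^\bullet)$ are
$J$-contramodules~\cite[Lemma~3.3]{P}.
 The inclusion of $\Tors$ into $S\Modl$ is exact and has a right adjoint
$\Gamma_J$, and the inclusion of $\Ctra$ is exact and has a left adjoint
$\Delta_J$ \,\cite[Section~1]{P}.
 So $\Gamma_J$ preserves injectives and $\Delta_J$ preserves projectives.

 In the rest of this section, $\Hom$ and $\ot$ are taken over~$S$.
 Choose generators $s_1$,~\dots,~$s_m$ of $J$, and let $K^\bullet$ be
the tensor product of the complexes $S\overset{s_j}\rarrow S$ placed in
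the degrees $0$ and~$1$.
 Then $\Hom(K^\bullet,W^\bullet)\simeq K^\bullet\ot W^\bullet[m]$ for
any complex~$W^\bullet$.
 Let $P^\bullet$ be a free resolution of $L^\bullet$ concentrated in the
degrees~$\le d_2$.
 By the finiteness condition in the definition of a pseudo-dualizing
complex, there is a homotopy equivalence
\begin{equation} \label{M-equation}
 K^\bullet\ot P^\bullet\simeq M^\bullet,
\end{equation}
where $M^\bullet$ is a bounded above complex of finitely generated
projective $S$-modules.
 Put $M^{\bullet*}=\Hom(M^\bullet,S)$.

\begin{lem} \label{koszul-lem}
 Let $W^\bullet$ be a complex of $S$-modules and $a$ be an integer. \par
\textup{(a)} If the cohomology modules of $W^\bullet$ are $J$-torsion,
then $W^\bullet$ has no cohomology in the degrees\/~$<a$ if and only if
the same holds for $K^\bullet\ot W^\bullet$. \par
\textup{(b)} If the cohomology modules of $W^\bullet$ are
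$J$-contramodules, then $W^\bullet$ has no cohomology in the
degrees\/~$>a$ if and only if the same holds for\/
$\Hom(K^\bullet,W^\bullet)$. \par
\textup{(c)} In either case, if\/
$\Hom(K^\bullet,\>K^\bullet\ot W^\bullet)$ is acyclic, then $W^\bullet$
is acyclic.
\end{lem}

\begin{proof}
 Both classes of modules are closed under kernels, cokernels, and
extensions.
 So in (a) and~(b) we may treat the elements $s=s_j$ one at a time.
 Put $H^i=H^i(W^\bullet)$.
 For the two-term complex $K^\bullet$, there are exact sequences
\begin{gather*}
 0\rarrow H^{i-1}/sH^{i-1}\rarrow H^i(K^\bullet\ot W^\bullet)\rarrow
 \ker(s\colon H^i\to H^i)\rarrow0,\\
 0\rarrow H^i/sH^i\rarrow H^i\Hom(K^\bullet,W^\bullet)\rarrow
 \ker(s\colon H^{i+1}\to H^{i+1})\rarrow0.
\end{gather*}
 A torsion module on which $s$ acts injectively is zero.
 A contramodule $H$ on which $s$ acts surjectively is zero as well,
since it is a quotient of $\Hom(S[s^{-1}],H)=0$.
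 This proves (a) and~(b).
 For~(c), apply the relevant part twice, for all values of~$a$.
\end{proof}

 It follows from Lemma~\ref{koszul-lem} and~\eqref{M-equation} that,
for a $J$-torsion module $E$ and a $J$-contramodule $F$,
\begin{align}
 \text{(E1)}&\iff H^i\Hom(M^\bullet,E)=0\ \text{ for all $i>l$},
 \label{E1-equation}\\
 \text{(F1)}&\iff H^i(M^\bullet\ot F)=0\ \text{ for all $i<-l$}.
 \label{F1-equation}
\end{align}
 Conditions (E2) and~(F2) say that the complexes
\begin{align*}
 C'(E)&=\operatorname{cone}
 \bigl(P^\bullet\ot\Hom(P^\bullet,E)\rarrow E\bigr),\\
 C''(F)&=\operatorname{cone}
 \bigl(F\rarrow\Hom(P^\bullet,\>P^\bullet\ot F)\bigr)
\end{align*}
are acyclic.
 The functors $C'$ and $C''$ take short exact sequences of modules to
short exact sequences of complexes.
 The cohomology modules of $C'(E)$ are $J$-torsion, and those of
$C''(F)$ are $J$-contramodules.

\begin{prop} \label{closure-prop}
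\textup{(a)} The class\/ $\sE_l$ is closed under direct limits, and in
particular under direct sums, in $\Tors$. \par
\textup{(b)} The class\/ $\sF_l$ is closed under products in $\Ctra$.
\end{prop}

\begin{proof}
 Part~(a): the functor $\Hom(M^\bullet,{-})$ on $S$-modules preserves
direct limits.
 So direct limits preserve~(E1), by~\eqref{E1-equation}.
 Furthermore, \eqref{M-equation} provides a homotopy equivalence,
natural in~$E$,
\begin{multline*}
 \Hom\bigl(K^\bullet,\>K^\bullet\ot P^\bullet\ot\Hom(P^\bullet,E)\bigr)
 \\ \simeq(K^\bullet\ot P^\bullet)\ot\Hom(K^\bullet\ot P^\bullet,E)
 \simeq M^\bullet\ot\Hom(M^\bullet,E).
\end{multline*}
 The right-hand side preserves direct limits, and so does
$\Hom(K^\bullet,\>K^\bullet\ot E)$.
 By the five lemma, the cohomology of
$\Hom(K^\bullet,\>K^\bullet\ot C'(E))$ commutes with direct limits
in~$E$.
 By Lemma~\ref{koszul-lem}(c), direct limits preserve~(E2).

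 Part~(b): the functor $M^\bullet\ot{-}$ on $S$-modules preserves
products.
 So products preserve~(F1), by~\eqref{F1-equation}.
 There is a natural homotopy equivalence
\begin{multline*}
 \Hom\bigl(K^\bullet,\>K^\bullet\ot\Hom(P^\bullet,\>P^\bullet\ot F)\bigr)
 \\ \simeq\Hom(K^\bullet\ot P^\bullet,\>K^\bullet\ot P^\bullet\ot F)
 \simeq\Hom(M^\bullet,\>M^\bullet\ot F),
\end{multline*}
whose right-hand side preserves products.
 We conclude as in part~(a) that products preserve~(F2).
\end{proof}

\begin{thm} \label{bass-auslander-thm}
\textup{(a)} Every Becker-coacyclic complex in\/ $\sE_l$ is acyclic
in\/~$\sE_l$. \par
\textup{(b)} Every Becker-contraacyclic complex in\/ $\sF_l$ is acyclic
in\/~$\sF_l$.
\end{thm}

\begin{proof}
 Part~(a) follows from Proposition~\ref{closure-prop}(a) and
Theorem~\ref{grothendieck-thm}, as $\Tors$ is a Grothendieck category.

 Part~(b): let $X^\bullet$ be a Becker-contraacyclic complex in~$\sF_l$.
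 By Lemma~\ref{resolving-lem}, it is Becker-contraacyclic in $\Ctra$,
hence acyclic there, and we need to show that its cocycles $Z^n$ belong
to~$\sF_l$.

 Consider the complex of projective contramodules
$Q^\bullet=\Delta_J(M^{\bullet*})[l]$.
 For any $J$-contramodule $F$, we have
$$
 H^i\Hom(Q^\bullet,F)\simeq H^{i-l}\Hom(M^{\bullet*},F)\simeq
 H^{i-l}(M^\bullet\ot F).
$$
 By~\eqref{F1-equation}, the contramodules satisfying~(F1) form the
class $\sF'$ of Proposition~\ref{test-prop}(b).
 Therefore, all the $Z^n$ satisfy~(F1).

 It follows that $\Hom(P^\bullet,\>P^\bullet\ot Z^n)$ has no cohomology
in the degrees below $-l-d_2$.
 So $H^i(C''(Z^n))=0$ for all $n$ and all $i<-\max(1,\>l+d_2)$.
 The complexes $C''(X^n)$ are acyclic.
 Hence the short exact sequences $0\to Z^n\to X^n\to Z^{n+1}\to0$ give
isomorphisms
$$
 H^i(C''(Z^n))\simeq H^{i-j}(C''(Z^{n+j})),\qquad j\ge0.
$$
 The right-hand side vanishes for large~$j$.
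 Thus $Z^n$ satisfies~(F2).
\end{proof}

 The categories $\sD(\sE_l)$ and $\sD(\sF_l)$ are called the \emph{lower
pseudo-derived categories} in~\cite{P}, where they are shown to be
equivalent to each other.

\begin{cor}
 The inclusions of the injective and projective objects induce
triangulated Verdier quotient functors
\begin{gather*}
 \sD^\bco(\Tors)\simeq\sK\bigl((\Tors)^\inj\bigr)
 \twoheadrightarrow\sD(\sE_l),\\
 \sD^\bctr(\Ctra)\simeq\sK\bigl((\Ctra)^\proj\bigr)
 \twoheadrightarrow\sD(\sF_l).
\end{gather*}
\end{cor}

\begin{proof}
 The two equivalences are~\cite[Theorem~2.2]{P}.
 By the first one, every complex $Y^\bullet$ in $\sE_l$ has a morphism
into a complex of injectives with a Becker-coacyclic cone.
 The cone is a complex in $\sE_l$, so it is acyclic in $\sE_l$ by
Theorem~\ref{bass-auslander-thm}(a).
 By~\cite[Proposition~10.2.7]{KS}, the category $\sD(\sE_l)$ is
therefore the quotient of the homotopy category of injectives by its
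intersection with $\Ac(\sE_l)$.
 The second assertion is proved dually, using
Theorem~\ref{bass-auslander-thm}(b).
\end{proof}

\Section{Minimal Corresponding Classes}

 We now show that Theorem~\ref{bass-auslander-thm} fails for the
minimal classes of~\cite[Section~6]{P}.
 Take $J=0$ and $L^\bullet=S$, and let all the numerical parameters be
zero.
 Then conditions (I--IV) of~\cite[Section~5]{P} say that the two
corresponding classes coincide, contain the projective and the injective
modules, and have the two-out-of-three property in short exact sequences.
 So the minimal class $\sE^0$ is the smallest class of $S$-modules with
these properties.
 It is coresolving, and it contains all the modules of finite injective
dimension.

\begin{thm} \label{minimal-thm}
 There is a regular Noetherian commutative ring $S$ for which some
Becker-coacyclic complex in\/ $\sE^0$ is not acyclic in\/~$\sE^0$.
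 For this ring, the functor\/ $\sK((S\Modl)^\inj)\rarrow\sD(\sE^0)$ is
not essentially surjective, so it is not a Verdier quotient functor.
\end{thm}

\begin{proof}
 Let $S$ be Nagata's regular Noetherian ring of infinite Krull
dimension~\cite[Appendix, Example~1]{Nag}, chosen so that it has a
maximal ideal of height $2n$ for every $n\ge1$.
 Denote the residue field at this ideal by~$k_n$.
 The $S$-module $k_n$ has injective dimension~$2n$.
 We have $\Ext_S^i(k_n,k_n)\ne0$ for $0\le i\le2n$, and
$\Ext^i_S(k_n,P)=0$ for all projective modules $P$ and all $i\ne2n$.

 Let $\sG$ be the class of all $S$-modules $G$ for which there is an
integer $b\ge0$ such that
$$
 \Ext_S^i(k_n,G)=0\quad\text{for all $n$ and all $i$ with }b<i<2n-b.
$$
 This class contains the projective and the injective modules.
 It is closed under direct summands, and it has the two-out-of-three
property, as one sees by increasing $b$ by one.
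 Hence $\sE^0\subset\sG$.

 Let $X_n^\bullet$ be the bounded acyclic complex
$$
 0\rarrow k_n\rarrow I_n^0\rarrow I_n^1\rarrow\dotsb\rarrow
 I_n^{2n}\rarrow0
$$
given by an injective coresolution, with $k_n$ placed in the degree~$-n$.
 Put $X^\bullet=\bigoplus_{n\ge1}X_n^\bullet$.
 Each term of $X^\bullet$ is a direct sum of injective modules and at
most one of the modules~$k_n$.
 Since $S$ is Noetherian, the terms have finite injective dimensions, so
they belong to~$\sE^0$.
 As a direct sum of bounded acyclic complexes, $X^\bullet$ is
Becker-coacyclic in $S\Modl$.
 The injective objects of $\sE^0$ are the injective modules, so
$X^\bullet$ is Becker-coacyclic in $\sE^0$ as well.

 The module $Z^1(X^\bullet_n)$ is the $n$-th cosyzygy of~$k_n$.
 Therefore,
$$
 \Ext_S^n(k_n,Z^1(X_n^\bullet))\simeq\Ext_S^{2n}(k_n,k_n)\ne0
$$
for all $n\ge1$, and $Z^1(X^\bullet)\notin\sG$.
 By the dual of Lemma~\ref{resolving-lem}(b), the complex $X^\bullet$ is
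nonzero in $\sD(\sG)$.
 Hence it is nonzero in $\sD(\sE^0)$, which proves the first assertion.

 Suppose that $X^\bullet$ is isomorphic in $\sD(\sE^0)$ to a complex of
injective modules~$H^\bullet$.
 Then $H^\bullet$ is acyclic in $S\Modl$.
 Every finitely generated $S$-module $N$ has a finite projective
dimension~$p$, because this holds locally and $\operatorname{Spec}S$ is
quasi-compact.
 So
$\Ext^1_S(N,Z^i(H^\bullet))\simeq\Ext^{1+p}_S(N,Z^{i-p}(H^\bullet))=0$.
 By Baer's criterion, the cocycles of $H^\bullet$ are injective, and
$H^\bullet$ is contractible.
 This contradicts the nonvanishing of $X^\bullet$ in $\sD(\sE^0)$.
\end{proof}

\bigskip
\end{document}
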